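\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tr}{{\rm tr}}
\newcommand{\scat}{{\rm scat}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\smin}{s_{\min}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The $hp$-FEM with PML truncation computes scattering resonances\\ without the pollution effect}
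\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the computation of high-frequency scattering resonances by the $hp$-FEM with a fixed radial perfectly-matched layer (PML), for piecewise-analytic media outside an analytic Dirichlet obstacle in dimension $d=2,3$. Nothing is assumed about trapping or about the norm of the solution operator.

We consider the region $K\le\Re z\le 2K$, $|\Im z|\le \ell$, where $\ell$ is anywhere between $\log K$ and a small multiple of $K$, and discretisations with $hK/p\le C_1$ and $p\ge C_2\ell$. These conditions can be met with $O(K^d)$ degrees of freedom. For any prescribed $N$ we prove the following. (i) For \emph{every} scatterer, each computed eigenvalue is an exact resonance of a medium whose refractive index is within $\re^{-N\ell}$ of the given one, and conversely. (ii) After a small random perturbation of the refractive index or of the obstacle, with probability at least $1-\re^{-N\ell}$ the computed eigenvalues match the resonances one-to-one, with error $\re^{-N\ell}$. In particular, for almost every scatterer in these analytic families, $O(K^d)$ degrees of freedom give all the high-frequency resonances in a sector up to frequency $K$, with exponential accuracy and with no spurious eigenvalues.

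The proofs reduce the problem to a complex-symmetric matrix, and use reciprocity to show that perturbations of the medium always move the smallest singular value of this matrix.

\paragraph{Keywords:} Helmholtz equation, scattering resonances, high frequency, perfectly-matched layer, pollution effect, finite element method, pseudospectrum.

\paragraph{AMS subject classifications:} 35B34, 35J05, 65N25, 65N30
\end{abstract}

\section{Introduction and statement of the main results}

\subsection{Recap of the scattering problem and its resonances}

Let $B_r:=\{x\in\R^d:|x|<r\}$, with $d=2$ or $3$.

\begin{definition}[Scatterer]\label{def:scat}
Let $\Omega_-\Subset B_{R_1}$ be a (possibly empty) open set with analytic boundary $\Gamma_D$, such that $\Omega_+:=\R^d\setminus\overline{\Omega_-}$ is connected. Finitely many disjoint, closed, analytic hypersurfaces divide $\Omega_+\cap B_{R_1}$ into open sets called \emph{pieces}. The real symmetric matrix $A_\scat$ and the real function $n_\scat$ are uniformly positive, and are analytic up to the boundary on each piece. Finally, $D\Subset B_{R_1}$ is a non-empty union of pieces that contains every piece touching $\Gamma_D$, and $A_\scat=I$, $n_\scat=1$ in $\Omega_+\setminus\overline D$.
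\end{definition}

For a penetrable body, $D$ can be the body itself. For an obstacle in a homogeneous medium, $D$ can be a thin collar of $\Gamma_D$.

For $\Im z>0$ and $g\in L^2(\Omega_+\cap B_{R_1})$, let $\cR(z)g$ be the restriction to $B_{R_1}$ of the solution $u\in H^1_0(\Omega_+)$ of
\[
-\nabla\cdot(A_\scat\nabla u)-z^2n_\scat u=g .
\]
The operator $\cR(z)$ on $L^2(\Omega_+\cap B_{R_1})$ continues meromorphically to $\Re z>0$ \cite{SZ91}, \cite[Chapter 4]{DZ19}. Its poles are the \emph{resonances}, and the multiplicity of a resonance is the rank of the residue of $2z\cR(z)$. The same definitions apply to small complex perturbations of the coefficients (see Lemma \ref{lem:res}). We are interested in the region
\begin{equation}\label{eq:box}
\cZ:=[K,2K]+\ri[-\ell,\ell],\qquad \ell\ge\log K,\qquad\text{and we write}\quad \sigma:=\ell/K .
\end{equation}

\subsection{Truncation using a PML and solution via the $hp$-FEM}

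\paragraph{Radial PML definition.}
Fix $R_\tr>R_1$ and let $\Omega:=\Omega_+\cap B_{R_\tr}$. We count the annulus $R_1<r<R_\tr$, where $r=|x|$, as one more piece.

\begin{assumption}\label{ass:pml}
The scaling function $f$ is continuous on $[0,\infty)$, zero on $[0,R_1]$, and analytic on $[R_1,R_\tr]$. On $(R_1,R_\tr]$ it satisfies $f'>0$ and $rf'\ge f$. For $r\ge R_\tr$ it is affine with slope $f'(R_\tr)$.
\end{assumption}

This covers the usual profiles $f=\gamma(r-R_1)^m$, with $\gamma>0$ and $m=1,2,\dots$. The values of $f$ beyond $R_\tr$ are used only in the analysis. Let
\[
\alpha:=1+\ri f',\qquad\beta:=1+\ri f/r,\qquad \widehat x:=x/r .
\]
Set $(A,n):=(A_\scat,n_\scat)$ for $r<R_1$, and for $r>R_1$ set
\[
n:=\alpha\beta^{d-1},\qquad A:=n\big(\alpha^{-2}\,\widehat x\widehat x^T+\beta^{-2}(I-\widehat x\widehat x^T)\big).
\]
We work with the symmetric \emph{bilinear} form
\[
a_z(u,v):=\int_{\Omega_+}A\nabla u\cdot\nabla v-z^2n\,uv
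\]
on $\cH:=H^1_0(\Omega_+)$, with norm $\|u\|_K^2:=\|\nabla u\|_{L^2}^2+K^2\|u\|_{L^2}^2$. Extension by zero makes $\cH_\tr:=H^1_0(\Omega)$ a subspace of $\cH$.

\paragraph{The finite-element spaces.}
We write $w\in\cA(M,\rho)$ on a set if $|\partial^\gamma w|\le M\rho^{-|\gamma|}|\gamma|!$ there for all multi-indices $\gamma$. The meshes are of the type used in \cite[\S5]{MS10}.

\begin{assumption}\label{ass:mesh}
The mesh is a conforming triangulation of $\Omega$ by curved simplices, each lying in the closure of one piece. Each element map is $\mathcal F=\mathcal G\circ\mathcal L$, defined on the reference simplex $\widehat\triangle$. The map $\mathcal L$ is affine, with $\|\mathcal L'\|\le C_0h$ and $\|(\mathcal L')^{-1}\|\le C_0h^{-1}$. The map $\mathcal G$ is in $\cA(C_0,C_0^{-1})$ on $\mathcal L(\widehat\triangle)$, with $\|(\mathcal G')^{-1}\|\le C_0$. Neighbouring elements induce the same parametrisation, up to an affine map, of their common faces and edges. The constant $C_0$ is fixed, and $h\le C_0$.
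\end{assumption}

Let $V=V_{hp}$ consist of those $v\in\cH_\tr$ for which every $v\circ\mathcal F$ is a polynomial of degree at most $p$. Then $\dim V\lesssim(p/h)^d$. We call $z$ a \emph{discrete eigenvalue} if there is $0\ne u\in V$ with $a_z(u,v)=0$ for all $v\in V$. Its multiplicity is the order of vanishing of the determinant of this linear system.

For $Y\in\{\cH,\cH_\tr,V\}$, let $R_Y(z):\cH'\to Y$ be the solution operator for $a_z$ on $Y$, where $\cH'$ is the bilinear dual of $\cH$. If this problem is not uniquely solvable we put $\|R_Y(z)\|=\infty$. For a bounded open set $U$ with piecewise-smooth boundary, define
\begin{equation}\label{eq:Pi}
\Pi_Y(U)u:=-\frac1{2\pi\ri}\oint_{\partial U}R_Y(z)(nu)\,2z\,\rd z .
\end{equation}
This is the spectral projection onto the generalised eigenfunctions with eigenvalue in $U$, and its rank is their total multiplicity. For $Y=\cH$ the eigenvalues are the resonances (Lemma \ref{lem:res}), and the eigenfunctions are the complex-scaled resonant states.

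\subsection{Existing results}

\paragraph{The source problem at real frequency.}
Galkowski, Lafontaine, Spence, and Wunsch \cite{GLSW} proved that the $hp$-FEM with PML truncation is quasioptimal at a real frequency $k$ if $hk/p\le C_1$ and $p\ge C_2\log k$, so that $O(k^d)$ degrees of freedom suffice. Results of this type go back to Melenk and Sauter \cite{MS10,MS11}. They now cover piecewise-analytic media \cite{BCM25} and piecewise-smooth media with Gevrey interfaces \cite{GMS26}.

All of these results assume that the solution operator is polynomially bounded at $k$. By \cite{LSW21} this holds for most real $k$, the exceptions being frequencies very close to resonances. The theory therefore gives no information about the resonances themselves, nor about frequencies far below the real axis.

\paragraph{The resonance problem.}
Convergence of PML finite-element eigenvalues to a \emph{fixed} resonance was proved in \cite{KP09,Ha20}; see \cite{GoSu26} for truncation with the Dirichlet-to-Neumann map. The constants in these results depend on the resonance in an unquantified way. In practice the computed spectrum contains spurious eigenvalues that are hard to tell apart from true ones \cite{AE17,NW18}.

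For self-adjoint problems, estimates explicit in the eigenvalue were obtained in \cite{Sa10}. For resonances, \cite{ACER20} proposes an $hp$ strategy based on a dispersion analysis, and notes that the dimension needed for an accurate approximation is unknown. We are not aware of a published frequency-explicit convergence theorem for the computation of resonances of general scatterers.

The obstacle is non-normality. Away from resonances, the general a priori bound on $\cR(z)$ is of size $\exp(CK^d)$ \cite{TZ98}. In contrast, a fixed PML has an error of size $\exp(-cK)$ \cite{GLS23}, and so does the approximation of analytic functions with $O(K^d)$ degrees of freedom. These errors are far too large for a direct perturbation argument.

\subsection{The main results: accuracy of the $hp$-FEM applied to the resonance problem}

Our resolution conditions are
\begin{equation}\label{eq:cond}
\frac{hK}{p}\le C_1\qquad\text{and}\qquad p\ge C_2\,\ell .
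\end{equation}
Taking $p\sim \ell$ and $h\sim \ell/K$ gives $\dim V=O(K^d)$. When $\ell\sim\log K$, \eqref{eq:cond} has the same form as the conditions in \cite{GLSW}. Constants may depend on the scatterer, the PML, and $C_0$.

\begin{theorem}[Backward stability for every scatterer]\label{thm:back}
Given $N>0$ there exist $K_0,\sigma_0,C_1,C_2>0$ such that, if $K\ge K_0$, $\log K\le\ell\le\sigma_0K$, and \eqref{eq:cond} holds, then the following are true.
\begin{enumerate}
\item[(i)] For each discrete eigenvalue $z\in\cZ$ there is a complex trigonometric polynomial $W$, with $\|W\|_{L^\infty}\le\re^{-N\ell}$, such that $z$ is a resonance of the scatterer with refractive index $n_\scat+\one_DW$.
\item[(ii)] For each resonance $z\in\cZ$ there is such a $W$ for which $z$ is a discrete eigenvalue of the scatterer with refractive index $n_\scat+\one_DW$.
\item[(iii)] Let $U\subset\cZ$ be open, with piecewise-smooth boundary of length at most $\re^{N\ell}$. If $\|\cR(z)\|\le\re^{N\ell}$ on $\partial U$, then $U$ contains the same number of resonances and discrete eigenvalues, counted with multiplicity.
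\end{enumerate}
\end{theorem}

The next theorem shows that the hypothesis in (iii) holds on very small contours, for all but a small proportion of scatterers.

Let $(e_j)_{j\in\mathbb Z^d}$ be the real orthonormal trigonometric basis on the torus $\R^d/(4R_\tr\mathbb Z)^d$, where $e_j$ has frequency $\pm\pi j/(2R_\tr)$. Let $\omega_j$ be independent random variables, uniform on $[-1,1]$. For $\delta>0$ set
\begin{equation}\label{eq:q}
q_\omega:=\sum_{j\in\mathbb Z^d}b_j\,\omega_je_j,\qquad b_j:=\delta\sigma^d\re^{-\sigma|j|}.
\end{equation}
This is a real-analytic function of size $O(\delta)$. We use it in one of two ways.

\begin{description}
\item[Model I (random medium).] Replace $n_\scat$ by $n_\scat+\one_Dq_\omega$.
\item[Model II (random obstacle).] Here $\Omega_-\ne\emptyset$, $A_\scat=I$, $n_\scat=1$, and $D$ is the collar of $\Gamma_D$ of small width $\epsilon_0$. Let $\nu$ be the unit normal to $\Gamma_D$ pointing into $\Omega_+$, extended to be constant along normals. Let $X:=(1-\dist(\cdot,\Gamma_D)/\epsilon_0)\nu$ in $D$ and $X:=0$ in $\Omega_+\setminus D$. Move the obstacle and the mesh by the map $\Xi_\omega(x):=x+\sigma q_\omega(x)X(x)$. The medium remains homogeneous.
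\end{description}

\begin{theorem}[One-to-one convergence after a random perturbation]\label{thm:fwd}
Given $N>0$ there exist $K_0,\sigma_0,\delta_0,C_1,C_2,C_3>0$ such that, if
\[
K\ge K_0,\qquad \log K\le\ell\le\sigma_0K,\qquad \re^{-\ell}\le\delta\le\delta_0,
\]
then, with probability at least $1-\re^{-N\ell}$, the scatterer of Model I (or of Model II) has the following properties.
\begin{enumerate}
\item[(i)] $\|\cR(z)\|\le\re^{C_3\ell}\max\{1,\dist(z,\{\text{resonances}\})^{-4}\}$ for all $z\in\cZ$.
\item[(ii)] There are finitely many disjoint open sets $U_i$, each of diameter at most $\re^{-N\ell}$, such that the following holds for every $V$ satisfying \eqref{eq:cond}. The sets $U_i$ cover all the resonances and all the discrete eigenvalues in $\cZ$. Each $U_i$ contains the same number of resonances and discrete eigenvalues, counted with multiplicity, and
\[
\|\Pi_\cH(U_i)-\Pi_V(U_i)\|\le\re^{-N\ell}.
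\]
\end{enumerate}
\end{theorem}

If $\sigma$ and $\delta$ are fixed, then the perturbed scatterer does not depend on $K$, and the failure probabilities $\re^{-N\sigma K}$ are summable. The Borel--Cantelli lemma then gives the following.

\begin{corollary}[Almost every analytic scatterer]\label{cor:ae}
Fix $N>0$, $\sigma\in(0,\sigma_0]$, and $\delta\in(0,\delta_0]$. For almost every $\omega$ there is $K(\omega)$ such that the conclusions of Theorem \ref{thm:fwd} hold, with $\ell=\sigma K$, for all integers $K\ge K(\omega)$.
\end{corollary}

We make four remarks about these results.
\begin{itemize}
\item A space satisfying \eqref{eq:cond} for $K$ also satisfies it for smaller frequencies with the same $\sigma$. In Corollary \ref{cor:ae}, therefore, a single matrix eigenvalue problem of size $O(K^d)$ captures every resonance with $K(\omega)\le\Re z\le2K$ and $\Im z\ge-\frac\sigma2\Re z$. The error is exponentially small in $\Re z$, and there are no other computed eigenvalues in this region.
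\item The order $K^d$ cannot be reduced in general. There can be of order $K^d$ resonances in $\cZ$, for example for a penetrable ball with $n_\scat>1$ (see \cite{CPV01}), and a regular pencil of size $\dim V$ has at most $\dim V$ eigenvalues $z^2$.
\item At the other extreme, take $\ell=M\log K$ and $\delta=K^{-M}$ with $M\ge1$. Then the perturbation is smaller than any prescribed power of $K$, and $p\sim\log K$ suffices for all resonances down to depth $M\log K$.
\item We do not know whether Theorem \ref{thm:fwd} (ii) holds for every scatterer without a perturbation; Theorem \ref{thm:back} is what we can prove in that generality. The opening $\sigma_0$ of the sector is small, and depends on $N$, the scatterer, and the PML. As in \cite{GLSW}, quadrature and geometric errors are ignored.
\end{itemize}

\subsection{The ideas behind the proofs}

\paragraph{Ingredient 1: reduction to a symmetric matrix.}
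Adding an operator of rank $O(K^d)$ that acts on frequencies $\lesssim K$ makes the problem coercive. A Schur complement then reduces each of the exact, truncated, and discrete problems to a complex-symmetric matrix $T(z)$. Comparing these matrices requires only C\'ea's lemma for a coercive problem with analytic data.

Restoring coercivity with a low-frequency operator is an idea we take from \cite{GS25} (see also \cite{GMS26}). The phase multiplier that we use in the PML follows \cite{BP07,Ha20}, and the view of truncation as a Galerkin approximation follows \cite{HN15,Ha20}.

\paragraph{Ingredient 2: reciprocity.}
Since $a_z$ is symmetric, an approximate resonant state $u$ is both a left and a right approximate null vector. Its first-order response to a change $W$ of the refractive index is therefore $\int_DWu^2$. We show that this is at least $\re^{-C\ell}\|u\|^2$ in modulus for some Fourier mode $W$ of frequency $\lesssim K$. The exponent is proportional to $\ell$, rather than to $K^d$, because the proof inverts only the \emph{free} Helmholtz operator.

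The combination of symmetry with random multiplicative perturbations is due to Sj\"ostrand \cite{Sj09,Sj14}, who used it to bound determinants from below and so prove Weyl laws. Here we need a bound on the inverse itself.

\paragraph{Ingredient 3: two lemmas about symmetric matrices.}
Ingredient 2 has two consequences. First, a small singular value can be driven to zero by a small complex perturbation of the medium, which gives Theorem \ref{thm:back}. Second, a small singular value is unlikely for a random medium, which gives Theorem \ref{thm:fwd}.

Related results for matrices are \cite{Ru06} on structured pseudospectra and \cite{BGKS23} on regularising pseudospectra by noise. Our use of a fractional moment is borrowed from \cite{AM93}.

\subsection{Outline of the rest of the paper}
Section \ref{sec:main} states Ingredients 1 and 2 precisely, as Theorems \ref{thm:red} and \ref{thm:trans}, and deduces the main results from them. Section \ref{sec:scaled} sets up the reduction. Sections \ref{sec:err} and \ref{sec:trans} complete the proofs of Theorems \ref{thm:red} and \ref{thm:trans}, respectively. Appendix \ref{app} contains the results on analytic regularity and polynomial approximation.

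\section{Proof of Theorems \ref{thm:back} and \ref{thm:fwd} using Theorems \ref{thm:red} and \ref{thm:trans}}\label{sec:main}

\subsection{Overview}

\paragraph{Conventions.}
From now on the scatterer is that of Model I or II, with $\delta\le\delta_0$, and we allow complex $\omega_j$ with $|\omega_j|\le4$. The original scatterer corresponds to $\omega=0$. In Model II we pull back by $\Xi_\omega$, so that the domain and mesh are fixed and
\[
A_\scat=(\det\Xi_\omega')(\Xi_\omega')^{-1}(\Xi_\omega')^{-T},\qquad n_\scat=\det\Xi_\omega' .
\]
These formulae make sense for complex $\omega$. For real $\omega$ and small $\delta_0$, the map $\Xi_\omega$ is uniformly bi-Lipschitz. The pull-back then changes neither the resonances nor the discrete eigenvalues, and it changes norms only by bounded factors.

Since $|j|^k\le k!(2/\sigma)^k\re^{\sigma|j|/2}$ and $\sum_j\sigma^d\re^{-\sigma|j|/2}\le C$, we have $q_\omega\in\cA(C\delta,c\sigma)$. Hence, in both models, $A$ is symmetric, and $A$ and $n$ are holomorphic in $\omega$ and lie in $\cA(C,c\sigma)$ on each piece. They differ from their values at $\omega=0$ by at most $C\delta$, and only in $D$.

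The letters $C$ and $c$ denote positive constants independent of $K,\ell,\delta,\omega,z,h$, and $p$. We always take $\delta_0$ and $\sigma$ small enough and $K$ large enough. Since $\ell\ge\log K$, constants and powers of $K$ and $\sigma^{-1}$ can be absorbed into $\re^{C\ell}$. The frequency $z$ ranges over the larger region
\[
\cZ':=[K/2,3K]+\ri[-2\ell,2\ell].
\]
We write $\partial_j:=\partial/\partial\omega_j$, and $\smin$ for the smallest singular value of a matrix.

\begin{theorem}[Reduction to matrices]\label{thm:red}
For $Y\in\{\cH,\cH_\tr,V\}$ there are complex-symmetric matrices $T_Y(z;\omega)$, of size at most $CK^d$, holomorphic in $z$ and $\omega$, and with $\|T_Y\|\le C$, that have the following properties.
\begin{enumerate}
\item[(a)] $c(1+\|T_Y^{-1}\|)\le1+\|R_Y\|\le C(1+\|T_Y^{-1}\|)$.
\item[(b)] The resonances in $\cZ'$ are the zeros of $\det T_\cH$. The rank of $\Pi_\cH(U)$ is the number of resonances in $U$, and $\|\cR\|\le\|R_\cH\|\le\re^{C\ell}(1+\|\cR\|)$.
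\item[(c)] Given $M\ge1$ there exist $K_0,\sigma_0,C_1,C_2$ such that, if $K\ge K_0$, $\sigma\le\sigma_0$, and \eqref{eq:cond} holds, then:
\begin{itemize}
\item $\|T_{\cH_\tr}-T_V\|\le\re^{-M\ell}$;
\item if one of $\|R_\cH(z)\|$ and $\|R_V(z)\|$ is at most $\re^{M\ell}$, then the other is finite;
\item if $U\subset\cZ'$, $\partial U$ has length at most $\re^{M\ell}$, and $\|R_\cH\|\le\re^{M\ell}$ on $\partial U$, then $\|\Pi_\cH(U)-\Pi_V(U)\|\le\re^{-M\ell}$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{theorem}[Transversality]\label{thm:trans}
There exist $C,\Lambda>0$ such that the following holds with $J:=\{j:|j|\le\Lambda K\}$ and $H:=\re^{C\ell}$. Let $\re^{-\ell}\le\delta\le\delta_0$ and $z\in\cZ'$. Let $|\omega_j|\le1$ for all $j$, with $\omega$ real in Model II. Then both $T=T_\cH$ and $T=T_{\cH_\tr}$ satisfy
\begin{equation}\label{eq:trans}
|\xi|^2\le H\Big(\max_{j\in J}\big|\xi^T(\partial_jT)\xi\big|+|T\xi|^2\Big)\qquad\text{for all complex vectors }\xi .
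\end{equation}
\end{theorem}

\subsection{Two lemmas about symmetric matrices}

In this subsection $J$ is a finite set and $H\ge2$. The function $T$ is holomorphic on $\{\omega\in\C^J:|\omega_j|\le4\}$, with values in the complex-symmetric $n_*\times n_*$ matrices.

\begin{lemma}[Small singular values can be made zero]\label{lem:descent}
Suppose that \eqref{eq:trans} holds whenever all $|\omega_j|\le1$, and that $s_0:=\smin(T(0))<1/(4H)$. Then there is $\omega$ with $\sum_j|\omega_j|\le4Hs_0$ and $\det T(\omega)=0$.
\end{lemma}

\begin{proof}
Let $\omega$ minimise
\[
\smin(T(\omega))+\frac1{4H}\sum_j|\omega_j|
\]
over the closed unit polydisc. Comparison with the value at $0$ gives $\sum_j|\omega_j|\le4Hs_0<1$ and $s:=\smin(T(\omega))\le s_0$.

Suppose that $s>0$. By the Takagi factorisation of a complex-symmetric matrix, there is a unit vector $\xi$ with $T(\omega)\xi=s\overline\xi$. Since $Hs^2\le1/2$, \eqref{eq:trans} gives a $j$ with $|\xi^T(\partial_jT)\xi|\ge1/(2H)$. If we add a small $t\in\C$ to $\omega_j$, then $|T\xi|$ becomes
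\[
s+\Re\big(t\,\xi^T(\partial_jT)\xi\big)+O(|t|^2).
\]
For a suitable argument of $t$, therefore, $\smin$ decreases by at least $|t|/(2H)-O(|t|^2)$. The penalty increases by at most $|t|/(4H)$. This contradicts minimality, so $s=0$.
\end{proof}

\begin{lemma}[Small singular values are unlikely]\label{lem:wegner}
Suppose that $n_*$, $|J|$, and $\sup\|T\|$ are at most $H$, and that \eqref{eq:trans} holds on $[-1,1]^J$. If $\omega$ is uniformly distributed on $[-1,1]^J$, then $\mathbb E\|T^{-1}\|^{1/2}\le CH^6$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $\lambda\ge1$, $m:=\lceil\log_2(16H^3\lambda)\rceil$, and $\eta:=2H2^{-m}\le(8H^2\lambda)^{-1}$.

\emph{Step 1: a polynomial approximation.}
The homogeneous part of $T$ of degree $k$ is bounded by $H2^{-k}$ when all $|\omega_j|\le2$. Let $\widetilde T$ be the Taylor polynomial of $T$ of degree $m$ plus $\epsilon I$, where $\epsilon\in[0,\eta/2]$ is chosen so that $\det\widetilde T(0)\ne0$. Then $\widetilde T$ is symmetric and almost surely invertible. By Cauchy's estimate,
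\[
\|T-\widetilde T\|\le\eta\quad\text{and}\quad\|\partial_j(T-\widetilde T)\|\le\eta\qquad\text{on }[-1,1]^J .
\]

\emph{Step 2: logarithmic derivatives.}
Let $\xi_i$ be the $i$th column of $\widetilde T^{-1}$, and let $g_i$ be its $i$th entry. By symmetry,
\[
\partial_jg_i=-\xi_i^T(\partial_j\widetilde T)\xi_i .
\]
For almost every value of the other variables, $g_i$ is a rational function of $\omega_j$. Either it vanishes identically, or it has at most $2n_*m$ zeros and poles $t_k$, and $\partial_jg_i/g_i=\sum_k\pm(\omega_j-t_k)^{-1}$. In both cases $|\partial_jg_i|\le\lambda|g_i|$, unless $\omega_j$ is within $2n_*m/\lambda$ of some $t_k$. This exception has probability at most $4n_*^2m^2/\lambda$. Hence, outside an event of probability at most $4H^4m^2/\lambda$,
\[
\big|\xi_i^T(\partial_j\widetilde T)\xi_i\big|\le\lambda|\xi_i|\qquad\text{for all }i,j .
\]

\emph{Step 3: applying transversality.}
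Off this event, \eqref{eq:trans} and $|\widetilde T\xi_i|=1$ give
\[
|\xi_i|^2\le H\big(\lambda|\xi_i|+\eta|\xi_i|^2+2+2\eta^2|\xi_i|^2\big).
\]
Since $3H\eta\le1/2$, it follows that $|\xi_i|\le4H\lambda$. Thus $\|\widetilde T^{-1}\|\le4H^2\lambda$, and a Neumann series gives $\|T^{-1}\|\le8H^2\lambda$. We have shown that
\[
\mathbb P\big(\|T^{-1}\|>8H^2\lambda\big)\le4H^4\lceil\log_2(16H^3\lambda)\rceil^2\lambda^{-1}\qquad\text{for all }\lambda\ge1 .
\]
Integrating against $\lambda^{-1/2}\,\rd\lambda$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:back}}

We use Model I with $\delta=\delta_0$, and we set $\omega_j=0$ for $j\notin J$. Then $W:=q_\omega$ is a trigonometric polynomial with $\|W\|_{L^\infty}\le C\sum_j|\omega_j|$. We apply Theorem \ref{thm:red} (c) with $M$ large compared with $N$ and with the constants in Theorems \ref{thm:red} (a), (b) and \ref{thm:trans}.

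(i) If $z$ is a discrete eigenvalue, then $\|R_\cH(z)\|>\re^{M\ell}$ by (c). By (a), $\smin(T_\cH(z;0))\le C\re^{-M\ell}$. Theorem \ref{thm:trans} and Lemma \ref{lem:descent} then give $\omega$ with $\sum_j|\omega_j|\le CH\re^{-M\ell}$ and $\det T_\cH(z;\omega)=0$. By (b), $z$ is a resonance of the corresponding scatterer.

(ii) If $z$ is a resonance, the same reasoning gives $\smin(T_V(z;0))\le C\re^{-M\ell}$. By (c) and Cauchy's estimate, $T_V-T_{\cH_\tr}$ and its first derivatives in $\omega$ are at most $\re^{-M\ell}$ on the unit polydisc. Hence $T_V$ satisfies \eqref{eq:trans} with $4H$ in place of $H$, and we apply Lemma \ref{lem:descent} to $T_V$.

(iii) By (b) and (c), $\|\Pi_\cH(U)-\Pi_V(U)\|<1$. Two projections at distance less than $1$ have the same rank. \qed

\subsection{Proof of Theorem \ref{thm:fwd}}

Let $T:=T_\cH$. In this proof constants may depend on $N$. For fixed $z\in\cZ'$, we condition on $(\omega_j)_{j\notin J}$ and apply Theorem \ref{thm:trans} and Lemma \ref{lem:wegner}. This gives $\mathbb E\|T(z)^{-1}\|^{1/2}\le\re^{C\ell}$. By Fubini's theorem and Markov's inequality, with probability at least $1-\re^{-N\ell}$,
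\begin{equation}\label{eq:I}
\int_{\cZ'}\|T(z)^{-1}\|^{1/2}\,\rd\Re z\,\rd\Im z\le\re^{C\ell}.
\end{equation}
We fix an $\omega$ for which \eqref{eq:I} holds, and write $\cZ_s:=\{z:\dist(z,\cZ)\le s\}$. Note that $\cZ_7\subset\cZ'$.

\paragraph{Step 1: the bound on the solution operator.}
Let $z\in\cZ_1$, and let $\rho:=\min\{1,\dist(z,\{\text{resonances}\})\}$. The function $\|T^{-1}\|^{1/2}$ is subharmonic in the open disc of radius $\rho$ about $z$. The mean-value inequality, \eqref{eq:I}, and Theorem \ref{thm:red} (a) give
\begin{equation}\label{eq:rho}
\|R_\cH(z)\|\le\re^{C\ell}\rho^{-4}.
\end{equation}
Together with Theorem \ref{thm:red} (b), this proves (i).

\paragraph{Step 2: counting resonances.}
By \eqref{eq:I}, each unit disc centred in $\cZ_2$ contains a point $z_0$ with $\|T(z_0)^{-1}\|\le\re^{C\ell}$. At this point $|\det T(z_0)|\ge\exp(-C\ell K^d)$, while $|\det T|\le\exp(CK^d)$ throughout $\cZ'$. Jensen's formula on the disc of radius $4$ about $z_0$ shows that the unit disc contains at most $C\ell K^d$ zeros of $\det T$. Hence $\cZ_2$ contains at most $CK^{d+3}\le\re^{(d+4)\ell}$ resonances.

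\paragraph{Step 3: choice of the sets $U_i$.}
Let $\eta:=\re^{-(N+d+5)\ell}$. Take the union of the open discs of radius $\eta$ about the resonances in $\cZ_2$, and let the $U_i$ be those components of this union that meet $\cZ$. By Step 2, each $U_i$ has diameter at most $\re^{-N\ell}$ and perimeter at most $1$.

On each $\partial U_i$, and on $\cZ\setminus\bigcup_iU_i$, we have $\rho\ge\eta$. By \eqref{eq:rho}, $\|R_\cH\|\le\re^{M\ell}$ on these sets, for some $M\ge N+1$ that is independent of $K$, $\ell$, and $\delta$. We now apply Theorem \ref{thm:red} (c) with this $M$. It shows that $\cZ\setminus\bigcup_iU_i$ contains no discrete eigenvalues, and that $\|\Pi_\cH(U_i)-\Pi_V(U_i)\|\le\re^{-M\ell}<1$. In particular these projections have the same rank, which proves (ii). \qed

\section{The scaled operator and its reduction to a matrix}\label{sec:scaled}

This section proves Theorem \ref{thm:red} (a) and (b). Let $L=L(z):\cH\to\cH'$ be the operator defined by $a_z$. Fix radii $R_1<r_1<r_2<r_3<r_4<R_\tr$.

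\subsection{Coercivity after a perturbation of finite rank}

Let $\theta_1:=\arg\alpha$ and $\theta_2:=\arg\beta$. By Assumption \ref{ass:pml}, $0\le\theta_2\le\theta_1\le\theta_{\max}$ for some $\theta_{\max}<\pi/2$, and $\epsilon:=\inf_{r\ge r_1}\theta_2$ is positive.

For $r>R_1$, the argument of $n$ is $\theta_n:=\theta_1+(d-1)\theta_2$. The matrix $A$ is diagonal in a real orthonormal frame, and its entries have arguments $\theta_n-2\theta_1$ and $\theta_n-2\theta_2$. For $d=2,3$ both lie in $[-\theta_{\max},\theta_{\max}]$. Thus $\Re A\ge c$ everywhere.

Let $\chi_0(r)\in[0,1]$ be smooth, equal to $0$ for $r\le r_1$, and equal to $1$ for $r\ge r_2$. Define the Lipschitz function
\[
\psi_*:=\chi_0\,(\pi/2+\epsilon-\theta_n).
\]
For $r\ge r_1$, the number $\psi_*+\theta_n-2\theta_i$ is a convex combination of $\theta_n-2\theta_i$ and $\pi/2+\epsilon-2\theta_i$. Both lie in a fixed compact subset of $(-\pi/2,\pi/2)$. For $r\ge r_2$,
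\[
\Re(-\re^{\ri\psi_*}z^2n)=|z^2n|\sin(\epsilon+2\arg z),
\]
and $|\arg z|\le4\sigma$ on $\cZ'$. Hence, for small $\sigma$,
\begin{equation}\label{eq:signs}
\Re(\re^{\ri\psi_*}A)\ge c\ \text{ in }\Omega_+,\qquad\Re(-\re^{\ri\psi_*}z^2n)\ge cK^2\ \text{ for }r\ge r_2 .
\end{equation}

We use two choices of a phase $\psi$ and a cut-off $\chi$.
\begin{itemize}
\item \emph{The first choice}, used for $Y\in\{\cH,\cH_\tr\}$, is $\psi:=\psi_*$ and $\chi\in C_c^\infty(B_{r_3};[0,1])$ with $\chi=1$ on $B_{r_2}$.
\item \emph{The second choice}, used for $Y\in\{\cH_\tr,V\}$, is $\psi:=0$ and $\chi:=\one_\Omega$.
\end{itemize}
In either case, given constants $\tau,\mu>0$, define
\[
E\xi:=\tau K\chi\,\re^{-\ri\psi/2}\sum_{|j|\le\mu K}\xi_je_j .
\]
We regard $E$ as a map into $\cH'$, and write $E^T$ for its transpose. Both have norm at most $C$.

\begin{lemma}\label{lem:coer}
There exist $\tau$ and $\mu$ such that, for both choices and all $u$ in the corresponding spaces $Y$,
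\[
\Re\big\langle(L+EE^T)u,\re^{\ri\psi}\overline u\big\rangle\ge c\|u\|_K^2 .
\]
\end{lemma}

\begin{proof}
Let $w:=\chi\re^{-\ri\psi/2}u$. Extended by zero, $w$ is an $H^1$ function on the torus, and $\|\nabla w\|_{L^2}\le C\|u\|_K$. For the first choice we use \eqref{eq:signs}, noting that the term containing $\nabla\psi$ is $O(K^{-1})\|u\|_K^2$. For the second choice we use $\Re A\ge c$. In both cases,
\[
\Re a_z(u,\re^{\ri\psi}\overline u)\ge c\|u\|_K^2-C_*K^2\|w\|_{L^2}^2 .
\]
Since $E^T(\re^{\ri\psi}\overline u)=\overline{E^Tu}$, the term $EE^T$ contributes $\tau^2K^2\|Pw\|^2_{L^2}$, where $P$ is the projection onto the modes $|j|\le\mu K$. Moreover,
\[
\|w\|_{L^2}^2\le\|Pw\|_{L^2}^2+C(\mu K)^{-2}\|\nabla w\|_{L^2}^2 .
\]
The result follows with $\tau^2=C_*$ and $\mu$ large.
\end{proof}

The map $u\mapsto\re^{\ri\psi}\overline u$ is a uniformly bounded involution of each relevant space $Y$. By the Lax--Milgram lemma, $L+EE^T$ therefore has a solution operator $S_Y:\cH'\to Y$. This operator is symmetric, holomorphic in $z$ and $\omega$, and of norm at most $C$. C\'ea's lemma holds for $\cH_\tr\subset\cH$ with the first choice, and for $V\subset\cH_\tr$ with the second. In addition, $L$ is Fredholm of index zero on each $Y$.

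Define
\[
F_Y:=S_YE,\qquad T_Y:=I-E^TF_Y .
\]
Direct calculation shows that $L$ is invertible on $Y$ if and only if $T_Y$ is invertible, and that in this case
\begin{equation}\label{eq:schur}
R_Y=S_Y+F_YT_Y^{-1}F_Y^T,\qquad T_Y^{-1}=I+E^TR_YE .
\end{equation}
The matrices in Theorem \ref{thm:red} are $T_\cH$ for the first choice, and $T_{\cH_\tr}$ and $T_V$ for the second. Part (a) of that theorem follows from \eqref{eq:schur}.

\subsection{The free problem}

Let $L_0(z)$ denote $L(z)$ when $\Omega_-=\emptyset$, $A_\scat=I$, and $n_\scat=1$. Let $\Phi_z(\varrho)$ be $\frac\ri4H_0^{(1)}(z\varrho)$ for $d=2$, and $\re^{\ri z\varrho}/(4\pi\varrho)$ for $d=3$. The next proof uses the complexified fundamental solution, as in \cite{LS01} and \cite[\S4.5]{DZ19}.

\begin{lemma}\label{lem:free}
For $z\in\cZ'$, the operator $L_0(z)$ is invertible on $H^1(\R^d)$. Its inverse $G(z)$ has norm at most $\re^{C\ell}$, and has kernel $\Phi_z(|x-y|)$ for $x,y\in B_{R_1}$.
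\end{lemma}

\begin{proof}
\emph{Step 1: the kernel.}
Let $\phi(x):=f(r)\widehat x$. Its Jacobian $\phi'$ is real, symmetric, and bounded. It is non-negative everywhere, and at least $c$ for $r\ge r_1$.

For $\Re t\ge0$, let $X_t:=x+t\phi(x)$. With $v:=x-y$ we have $X_t(x)-X_t(y)=(I+tB)v$, where $B$ is the average of $\phi'$ over the segment $[x,y]$. In an eigenbasis of $B$, with eigenvalues $\lambda_k\ge0$,
\[
\varrho_t^2:=(I+tB)v\cdot(I+tB)v=\sum_kv_k^2(1+t\lambda_k)^2 .
\]
The terms of this sum lie in a sector of opening less than $\pi$ with the positive real axis as one edge. Hence the principal square root $\varrho_t$ is holomorphic in $t$, and $|\varrho_t|\sim|v|$ locally uniformly in $t$.

For $g\in C_c^\infty(\R^d)$, let $u_t(x):=\int\Phi_z(\varrho_t(x,y))g(y)\,\rd y$. When $t\ge0$, the map $X_t$ is a bi-Lipschitz change of variables of $\R^d$. Therefore, for all $w\in C_c^\infty(\R^d)$,
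\[
\int\det(X_t')\big((X_t')^{-2}\nabla u_t\cdot\nabla w-z^2u_tw\big)=\int gw .
\]
The kernel and its gradient are locally $O(|x-y|^{1-d})$. So the left-hand side is holomorphic in $\Re t>0$ and continuous in $\Re t\ge0$. The identity therefore holds at $t=\ri$, where it reads $L_0u_\ri=g$.

\emph{Step 2: the bound.}
Let $\varrho:=\varrho_\ri$. Then $0\le\arg\varrho\le\theta_{\max}$ and $\Im\varrho=v\cdot Bv/\Re\varrho$. Suppose that $\max\{|x|,|y|\}\ge r_2$. The part of $[x,y]$ outside $B_{r_1}$ has length at least $\min\{|v|,r_2-r_1\}$, and also at least $|v|-2r_1$. It is thus a fixed proportion of the segment, and so $\Im\varrho\ge c|v|$.

It follows that $|\re^{\ri z\varrho}|\le\re^{C\ell}$ if $x,y\in B_{r_2}$, and that otherwise
\[
|\re^{\ri z\varrho}|\le\re^{-(cK-C\ell)|v|}\le\re^{-|v|}.
\]
The standard bounds on Hankel functions give
\[
|\Phi_z(\varrho)|+|\Phi_z'(\varrho)|\le CK(1+|v|^{1-d})|\re^{\ri z\varrho}| .
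\]
By Schur's test, $g\mapsto u_\ri$ is bounded from $L^2$ to $H^1$, with norm at most $\re^{C\ell}$.

The range of $L_0$ thus contains $L^2$. Since $L_0$ is Fredholm of index zero, it is invertible. Finally, $E$ maps into $L^2$, so \eqref{eq:schur} upgrades the $L^2$ bound to a bound from $H^{-1}$ to $H^1$.
\end{proof}

\subsection{Resonances are the eigenvalues of the scaled operator}

The next lemma is standard for smooth $f$ \cite[\S4.5]{DZ19}. We give a proof because $f$ is only Lipschitz here, and because we need the bound on the norm.

\begin{lemma}\label{lem:res}
Let $\one$ denote multiplication by the indicator function of $B_{R_1}$. Then $R_\cH$ is meromorphic in $\cZ'$, $\one R_\cH\one=\cR$, and Theorem \ref{thm:red} (b) holds.
\end{lemma}

\begin{proof}
Let $\chi_1\in C_c^\infty(B_{R_1})$ equal $1$ near $\overline{\Omega_-\cup D}$. For $g\in L^2(\Omega_+)$,
\begin{equation}\label{eq:param}
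L(1-\chi_1)Gg=g-Qg,\qquad Q:=\chi_1-[\Delta,\chi_1]G .
\end{equation}
Here $Q=\one Q$, and $Q$ has norm at most $\re^{C\ell}$ on $L^2$.

Take $z\in\cZ'$ with $\Im z>0$ at which the unscaled problem is uniquely solvable. By analytic Fredholm theory this excludes at most a discrete set, even for complex coefficients. Given $g=\one g$, let $u$ be the unscaled solution, and let $g_1:=(1-\chi_1)g+[\Delta,\chi_1]u$. Then $(1-\chi_1)u=\Phi_z*g_1$, and this equals $Gg_1$ in $B_{R_1}$. Hence $v:=\chi_1u+Gg_1$ belongs to $\cH$, equals $u$ in $B_{R_1}$, and satisfies $Lv=g$.

Together with \eqref{eq:param}, this shows that the range of $L(z)$ contains $L^2$. So $L(z)$ is invertible, and $\one R_\cH\one=\cR$ at such $z$. Therefore $R_\cH$ is meromorphic, and the equality holds throughout $\cZ'$.

By \eqref{eq:param}, $R_\cH=(1-\chi_1)G+R_\cH Q$ on $L^2$. Substituting the transpose of this identity into its right-hand side gives
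\[
R_\cH=(1-\chi_1)G+G(1-\chi_1)Q+Q^T\cR\,Q .
\]
So $R_\cH$ and $\cR$ have the same poles, and with \eqref{eq:schur} we obtain $\|R_\cH\|\le\re^{C\ell}(1+\|\cR\|)$.

It remains to compare multiplicities. Let $Z$ be the residue of $2zR_\cH$ at a pole $z_0$. Then $Z$ is symmetric, and its range is the generalised eigenspace. Suppose that a non-zero generalised eigenfunction vanished in $B_{R_1}$. Applying the local operator $n^{-1}L(z_0)$ repeatedly would produce a non-zero element of $\ker L_0(z_0)$, contradicting Lemma \ref{lem:free}. So $\one$ is injective on the range of $Z$. By symmetry,
\[
\operatorname{rank}\one Z\one=\operatorname{rank}Z\one=\operatorname{rank}\one Z=\operatorname{rank}Z ,
\]
and this is the rank of the projection \eqref{eq:Pi} at $z_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:red} (c): the truncation and discretisation errors}\label{sec:err}

\begin{lemma}[Truncation error]\label{lem:trunc}
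With the first choice of $E$, $\|F_\cH-F_{\cH_\tr}\|\le C\re^{-cK}$.
\end{lemma}

\begin{proof}
Let $w:=F_\cH\xi$ with $|\xi|=1$. Then $a_z(w,v)=0$ for all $v\in\cH$ vanishing in $B_{r_3}$. Take
\[
v=\re^{\ri\psi_*}(\re^{2\kappa\varphi}-1)\overline w,\qquad\varphi:=\min\{(r-r_3)_+,R_\tr-r_3\}.
\]
With $e(w):=|\nabla w|^2+K^2|w|^2$, \eqref{eq:signs} gives
\[
\int_{r>r_3}(\re^{2\kappa\varphi}-1)e(w)\le C\,\frac{1+\kappa}K\int_{r>r_3}\re^{2\kappa\varphi}e(w).
\]
If $\kappa$ is a small multiple of $K$, it follows that $\int_{r>r_3}\re^{2\kappa\varphi}e(w)\le C\|w\|_K^2\le C$. Cutting $w$ off between $r_4$ and $R_\tr$ gives an element of $\cH_\tr$ within $C\re^{-\kappa(r_4-r_3)}$ of $w$. The result follows from C\'ea's lemma.
\end{proof}

\begin{lemma}[Discretisation error]\label{lem:disc}
Given $M'>0$ there exist $K_0,C_1,C_2$ such that, if $K\ge K_0$ and \eqref{eq:cond} holds, then $\|F_{\cH_\tr}-F_V\|\le\re^{-M'\ell}$ with the second choice of $E$.
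\end{lemma}

\begin{proof}
Let $w:=F_{\cH_\tr}\xi$ with $|\xi|=1$. Then $Lw=ET_{\cH_\tr}\xi$ in $\Omega$. The right-hand side is a trigonometric polynomial with frequencies at most $CK$. Since $(CK)^k\le\re^{C\ell}\sigma^{-k}k!$, it belongs to $\cA(\re^{C\ell},\sigma)$. By Lemma \ref{lem:analytic}, $w\in\cA(\re^{C\ell},c\sigma)$ on each piece. The result follows from Lemma \ref{lem:approx} and C\'ea's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red} (c)]
Let $Y_1$ and $Y_2$ be two spaces for which the same $E$ is used, and suppose that $\|F_{Y_1}-F_{Y_2}\|\le\eta$. Then $\|T_{Y_1}-T_{Y_2}\|\le C\eta$. If also $\|R_{Y_1}\|\le B$, with $B\ge1$ and $\eta B$ small, then \eqref{eq:schur} and a Neumann series give
\begin{equation}\label{eq:compare}
\|R_{Y_2}\|\le CB,\qquad\big\|(R_{Y_1}-S_{Y_1})-(R_{Y_2}-S_{Y_2})\big\|\le C\eta B^2 .
\end{equation}
By Lemmas \ref{lem:trunc} and \ref{lem:disc}, for suitable $K_0,\sigma_0,C_1,C_2$ we can take $\eta=\re^{-(4M+1)\ell}$ both for the pair $\cH,\cH_\tr$ and for the pair $\cH_\tr,V$. This proves the first claim in (c). Applying \eqref{eq:compare} twice, in either direction, proves the second.

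For the third claim, observe that $S_Y$ is holomorphic and so does not contribute to \eqref{eq:Pi}. By \eqref{eq:compare}, applied to both pairs,
\[
\|\Pi_\cH(U)-\Pi_V(U)\|\le C\re^{M\ell}\,\eta\,\re^{2M\ell}\le\re^{-M\ell}.\qedhere
\]
\end{proof}

Applying Lemma \ref{lem:trunc} and \eqref{eq:compare} to the free problem, and using Lemma \ref{lem:free}, we also obtain the following.

\begin{corollary}\label{cor:free}
Let $Y_0$ be $H^1(\R^d)$ or $H^1_0(B_{R_\tr})$. Then $\|w\|_K\le\re^{C\ell}\|L_0w\|_{Y_0'}$ for all $w\in Y_0$.
\end{corollary}

\section{Proof of Theorem \ref{thm:trans}}\label{sec:trans}

\subsection{Set-up common to both models}

Let $Y$ be $\cH$ or $\cH_\tr$, let $T:=T_Y$, and let $|\xi|=1$. Put
\[
u:=F_Y\xi,\qquad g:=ET\xi .
\]
Then $Lu=g$ on $Y$, $\|u\|_K\le C$, and $\|g\|_{L^2}\le CK|T\xi|$. Since $\partial_jT=F_Y^T(\partial_jL)F_Y$,
\begin{equation}\label{eq:deriv}
\xi^T(\partial_jT)\xi=(\partial_ja_z)(u,u).
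\end{equation}

It suffices to find $C_*$ and $C$ such that, if $|T\xi|\le\re^{-C_*\ell}$, then \eqref{eq:deriv} has modulus at least $\re^{-C\ell}$ for some $j\in J$. We assume this bound on $T\xi$, and choose $C_*$ last; none of the other constants depends on it.

Since $\xi=T\xi+E^Tu$, we have $\|u\|_{L^2}\ge c/K$. In $B_{R_1}$, the function $g$ is a trigonometric polynomial in $\cA(\re^{C\ell},\sigma)$. By Lemma \ref{lem:analytic}, therefore,
\begin{equation}\label{eq:uan}
u\in\cA(\re^{C\ell},c\sigma)\quad\text{on each piece of }D .
\end{equation}
Note also that $b_j\ge\re^{-C\ell}$ for $|j|\le\Lambda K$, with $C$ depending on $\Lambda$, because $\delta\ge\re^{-\ell}$.

The following lemma converts a pointwise lower bound into a lower bound on a low Fourier coefficient.

\begin{lemma}\label{lem:detect}
Given $C',c'>0$ there exist $C,\Lambda>0$ such that the following holds. Let $\mathfrak m$ be a positive measure on $B_{R_1}$, let $\|w\|_{L^1(\mathfrak m)}\le\re^{C'\ell}$, and let $B:=B(x_0,c'\sigma)\subset B_{R_1}$. Suppose that $\mathfrak m(B(x_0,s))\ge c's^d$ for $s\le c'\sigma$. Suppose also that $w$ agrees $\mathfrak m$-almost everywhere on $B$ with a function $w_0\in\cA(\re^{C'\ell},c'\sigma)$, and that $|w_0(x_0)|\ge\re^{-C'\ell}$. Then
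\[
\max_{|j|\le\Lambda K}\Big|\int e_jw\,\rd\mathfrak m\Big|\ge\re^{-C\ell}.
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be a cut-off of order $m$, as in \eqref{eq:cut}, that is supported in $B$ and equal to $1$ on the concentric ball of half the radius. Let $\varphi:=\zeta\overline{w_0}$. The bound on $\nabla w_0$ shows that $|w_0|\ge\frac12\re^{-C'\ell}$ on a ball of radius $\re^{-C\ell}$ about $x_0$. Hence
\[
\int\varphi w\,\rd\mathfrak m\ge\re^{-C''\ell},
\]
with $C''$ independent of $m$.

Write $\varphi=\sum_j\varphi_je_j$. The derivatives of $\varphi$ of order $m$ are bounded by $\re^{C'\ell}(Cm/\sigma)^m$. So, for $m>d$,
\[
\sum_{|j|>\Lambda K}|\varphi_j|\le C(\Lambda K)^d\,\re^{C'\ell}\Big(\frac{Cm}{\Lambda\ell}\Big)^m .
\]
Take $m=\lceil M\ell\rceil$ and $\Lambda=2\re CM$, so that the last factor is at most $\re^{-M\ell}$. If $M$ is a large enough constant, the modes $|j|>\Lambda K$ contribute at most $\frac12\re^{-C''\ell}$ to $\int\varphi w\,\rd\mathfrak m$. There are $O(K^d)$ remaining modes, and each has $|\varphi_j|\le C\re^{C'\ell}$. The result follows.
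\end{proof}

\subsection{Model I: perturbing the medium}

In this case
\[
(\partial_ja_z)(u,u)=-z^2b_j\int_De_ju^2 .
\]

\paragraph{Step 1: $u$ is not small in $D$.}
Let $\chi_2$ be smooth and equal to $1$ near $\overline{\Omega_-}$, with $\operatorname{supp}\chi_2\cap\Omega_+\subset D$. Let $w:=(1-\chi_2)u$, extended by zero into $\Omega_-$. For a test function $v$, the integrands defining $\langle L_0w,v\rangle$ and $a_z(u,(1-\chi_2)v)$ agree outside $D$. Corollary \ref{cor:free} therefore gives
\[
c/K\le\|u\|_{L^2}\le\re^{C\ell}\big(\|u\|_{H^1(D)}+\|g\|_{L^2}\big).
\]
For $C_*$ large, it follows that $\|u\|_{H^1(D)}\ge\re^{-C\ell}$. On each piece of $D$ we have $\|\nabla u\|^2_{L^\infty}\le C\|u\|_{L^\infty}\|u\|_{C^2}$. By \eqref{eq:uan}, there is thus a point $x_1$ in some piece $D_1$ of $D$ with $|u(x_1)|\ge\re^{-C\ell}$.

\paragraph{Step 2: moving away from $\partial D_1$.}
Since $\partial D_1$ is smooth, there is a unit vector $e$ such that, for $0<s\le c$, the point $x_1+se$ lies in $D_1$ at distance at least $s$ from $\partial D_1$. By \eqref{eq:uan}, the function $s\mapsto u(x_1+se)$ extends holomorphically to a disc $|s|\le c_1\sigma$, and is bounded there by $\re^{C\ell}$.

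We apply the two-constants theorem in this disc, slit along $I:=[c_1\sigma/2,c_1\sigma]$. It gives an absolute constant $\vartheta\in(0,1)$ such that
\[
|u(x_1)|\le\re^{C\ell}\max_{s\in I}|u(x_1+se)|^{\vartheta}.
\]
Hence there is $x_0\in D_1$ with $\dist(x_0,\partial D_1)\ge c\sigma$ and $|u(x_0)|\ge\re^{-C\ell}$.

\paragraph{Step 3: conclusion.}
We apply Lemma \ref{lem:detect}, with $\mathfrak m$ equal to Lebesgue measure on $D$ and $w=w_0=u^2$. Together with the lower bound on $b_j$, this gives the required lower bound on \eqref{eq:deriv}.

\subsection{Model II: perturbing the obstacle}

Here $\omega$ is real. Let $\Xi:=\Xi_\omega$, $\Gamma:=\Xi(\Gamma_D)$, $U:=u\circ\Xi^{-1}$, and $\widetilde g:=(g/n)\circ\Xi^{-1}$. Then $L_0U=\widetilde g$ outside the perturbed obstacle, and $U=0$ on $\Gamma$. By elliptic regularity, $U$ is in $H^2$ on the part of the exterior near $\overline{\Xi(D)}$.

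\paragraph{Step 1: $\partial_\nu u$ is not small on $\Gamma_D$.}
Extend $U$ by zero into the obstacle. Then $L_0U$ equals $\widetilde g$ plus a single layer on $\Gamma$, whose density is, up to sign, the normal derivative of $U$. The trace theorem and Corollary \ref{cor:free} give
\[
c/K\le\|u\|_{L^2}\le\re^{C\ell}\big(\|\partial_\nu u\|_{L^2(\Gamma_D)}+\|g\|_{L^2}\big).
\]
For $C_*$ large, there is therefore $x_0\in\Gamma_D$ with $|\partial_\nu u(x_0)|\ge\re^{-C\ell}$.

\paragraph{Step 2: Hadamard's formula.}
Let $\mathcal X:=(\partial_j\Xi)\circ\Xi^{-1}=(\sigma b_je_jX)\circ\Xi^{-1}$, which is a Lipschitz vector field. Differentiating the change of variables gives
\[
(\partial_ja_z)(u,u)=\int(\nabla\cdot\mathcal X)(\nabla U\cdot\nabla U-z^2U^2)-2\,\nabla U\cdot\mathcal X'\nabla U .
\]
The integrand equals
\[
\nabla\cdot\Big[\mathcal X(\nabla U\cdot\nabla U-z^2U^2)-2(\mathcal X\cdot\nabla U)\nabla U\Big]-2\widetilde g\,\mathcal X\cdot\nabla U .
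\]
We apply the divergence theorem, use $U=0$ on $\Gamma$, and pull the boundary integral back to $\Gamma_D$. The result is
\begin{equation}\label{eq:had}
(\partial_ja_z)(u,u)=\sigma b_j\Big(\int_{\Gamma_D}e_j(\partial_\nu u)^2\,\varkappa\,\rd S+O(\|g\|_{L^2})\Big),
\end{equation}
where
\[
\varkappa:=(\det\Xi')\,\big(\nu\cdot(\Xi')^{-T}\nu\big)\,|(\Xi')^{-T}\nu|^2=1+O(\delta)
\]
is positive.

\paragraph{Step 3: conclusion.}
We apply Lemma \ref{lem:detect} with $\mathfrak m=\varkappa\,\rd S$ and $w=(\partial_\nu u)^2$. We take $w_0$ to be the extension of $w$ that is constant along normals; by \eqref{eq:uan}, it lies in $\cA(\re^{C\ell},c\sigma)$ near $x_0$. The lemma gives $j\in J$ for which the integral in \eqref{eq:had} has modulus at least $\re^{-C\ell}$. For $C_*$ large the remainder is less than half of this. The proof of Theorem \ref{thm:trans} is complete. \qed

\appendix
\section{Analytic regularity and polynomial approximation}\label{app}

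We use the following cut-offs \cite[\S1.4]{Ho90}. Given a compact set, $\rho>0$, and $m\in\mathbb N$, there is a smooth function $\zeta$ with values in $[0,1]$, equal to $1$ on the set and supported in its $\rho$-neighbourhood, such that
\begin{equation}\label{eq:cut}
|\partial^\gamma\zeta|\le(Cm/\rho)^{|\gamma|}\qquad\text{for }|\gamma|\le m .
\end{equation}
Here $C$ depends only on $d$.

\paragraph{Analytic regularity.}

\begin{theorem}[Local analytic regularity]\label{thm:morrey}
Let $B$ be the unit ball in $\R^{k}$, $k\ge2$, and let $B^\pm:=B\cap\{\pm y_k>0\}$. Let $\mathbb A$ be a complex matrix with $\Re\mathbb A\ge c'$. Suppose that $\mathbb A\in\cA(C',c')$ and $\mathbb F\in\cA(M,c')$ on each of $B^\pm$. If $U\in H^1(B)$ is a weak solution of $-\nabla\cdot(\mathbb A\nabla U)=\mathbb F$, then
\[
U\in\cA\big(C(M+\|U\|_{L^2}),c\big)\quad\text{on each of }\tfrac12B^\pm ,
\]
where $C$ and $c$ depend only on $C'$, $c'$, and $k$. The same holds for solutions on $B^+$ that vanish on $\{y_k=0\}$.
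\end{theorem}

\begin{proof}[References for the proof]
This is the classical estimate of Morrey and Nirenberg, proved by the method of nested open sets. See \cite[\S\S5.7 and 6.7]{Mo66} for interior and boundary estimates, and \cite[Chapter 5]{CDN10} for transmission problems. The dependence of the constants is tracked in \cite[\S5.5]{Me02}; see also \cite{BCM25}.
\end{proof}

\begin{lemma}\label{lem:analytic}
Let $z\in\cZ'$ and $u\in\cH$, and suppose that $a_z(u,v)=\int gv$ for all $v\in\cH_\tr$. If $g\in\cA(M,\sigma)$ on $\Omega\cap B_{R_1}$, then
\[
u\in\cA\big(\re^{C\ell}(M+\|u\|_{L^2}),c\sigma\big)
\]
on each piece of $D$. If $u\in\cH_\tr$ and $g\in\cA(M,\sigma)$ on $\Omega$, then the same holds on every piece.
\end{lemma}

\begin{proof}
We remove the large parameter by adding two variables. Let $b:=1+\sup|n|$ and $U(x,t):=\re^{zt_1+\ri zt_2}u(x)$. Then $\partial_{t_1}^2U=z^2U=-\partial_{t_2}^2U$, and so
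\[
-\nabla_x\cdot(A\nabla_xU)-(n+b)\,\partial_{t_1}^2U-b\,\partial_{t_2}^2U=\re^{zt_1+\ri zt_2}g .
\]
This equation is in divergence form, and its coefficient matrix has real part at least $c$. For $|t|\le\sigma$, the exponential factor lies in $\cA(\re^{C\ell},\sigma)$.

Near a given point, flatten the boundary or interface (if there is one within distance $c\sigma$), using one of finitely many fixed analytic charts. Then rescale a ball of radius comparable to $\sigma$ to the unit ball. Since $A,n\in\cA(C,c\sigma)$, the rescaled coefficients satisfy the hypotheses of Theorem \ref{thm:morrey} with uniform constants. We apply that theorem, undo the scaling, and set $t=0$. The powers of $\sigma$ that arise are absorbed into $\re^{C\ell}$.
\end{proof}

\paragraph{Polynomial approximation.}

\begin{lemma}\label{lem:approx}
Given $M,c'>0$ there exist $K_0,C_1,C_2$ such that the following holds. If $K\ge K_0$, \eqref{eq:cond} holds, and $w\in\cH_\tr$ lies in $\cA(1,c'\sigma)$ on each piece, then $\min_{v\in V}\|w-v\|_K\le\re^{-M\ell}$.
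\end{lemma}

\begin{proof}
By lowering $p$ if necessary, we may assume that $p\le K^2$. On each element, $\widehat w:=w\circ\mathcal F$ lies in $\cA(C,\rho)$ on $\widehat\triangle$, with $\rho=c\sigma/h$.

\emph{Step 1: approximation on one element.}
Let $M'$ be large. We claim that, for suitable $C_1$ and $C_2$, there is a polynomial $\pi$ of degree $p$ with
\[
\|\widehat w-\pi\|_{L^\infty(\widehat\triangle)}\le\eta:=h^2\re^{-M'\ell}.
\]
If $\rho$ exceeds a large constant $\rho_*$, the Taylor polynomial has error at most $C(C/\rho)^{p+1}\le Ch^2K^2\re^{-p}$. This suffices if $C_2$ is large.

If $\rho\le\rho_*$, then $h\ge c/K$. Extend $\widehat w$ by its Taylor series to a $c\rho$-neighbourhood of the convex set $\widehat\triangle$, and multiply by a cut-off \eqref{eq:cut} of order $m=\lceil M''\ell\rceil$. The product is defined on a fixed cube, and its derivatives of order $m$ are at most $C(Cm/\rho)^m$. Interpolate it at tensor-product Chebyshev points of degree $\lfloor p/d\rfloor$, which is at least $2m$ if $C_2$ is large. By Jackson's theorem \cite[Chapter 1]{Ri69} and the logarithmic bound on the Lebesgue constant, the error is at most
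\[
C(\log p)^d\Big(\frac{Cm}{\rho p}\Big)^m\le C(\log p)^d\Big(CM''\,\frac{hK}p\Big)^m .
\]
This is at most $\eta$ if $M''$ is large and then $C_1$ is small.

\emph{Step 2: making the approximation conforming.}
Let $S$ be a vertex, edge, or face of $\widehat\triangle$. Let $\lambda_S$ be the barycentric coordinates belonging to the vertices of $S$, and let $|\lambda_S|\le1$ be their sum. A polynomial $\varpi$ of degree $p$ on $S$ has the extension
\[
|\lambda_S|^p\,\varpi(\lambda_S/|\lambda_S|).
\]
This is a polynomial of degree $p$ on $\widehat\triangle$ with the same supremum norm as $\varpi$. If $\varpi$ vanishes on $\partial S$, the extension vanishes on every sub-simplex that does not contain $S$.

We treat the vertices, edges, and faces $S$ of the mesh in order of increasing dimension. For each $S$ we choose a target trace. This is zero if $S\subset\partial\Omega$, and otherwise it is the trace of the current polynomial on one element containing $S$. On each element containing $S$, the difference between the target and the current trace is $O(\eta)$, and it vanishes on $\partial S$ by the earlier steps. We add the extension of this difference to the current polynomial. The result is $v\in V$ with $\|\widehat w-\widehat v\|_{L^\infty(\widehat\triangle)}\le C\eta$ on every element.

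\emph{Step 3: the gradient.}
By Markov's inequality for polynomials, $\|\widehat w-\widehat v\|_{C^2(\widehat\triangle)}\le CK^8$. Interpolating between this and Step 2 gives
\[
\|\nabla(\widehat w-\widehat v)\|_{L^\infty(\widehat\triangle)}\le ChK^4\re^{-M'\ell/2}.
\]
Hence $\|w-v\|_K\le CK^4\re^{-M'\ell/2}$, and the result follows by taking $M'$ large.
\end{proof}

\end{document}
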